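\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,bbm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\OS}{\widehat{\mathcal{O}}^S}
\newcommand{\OSx}{\widehat{\mathcal{O}}^{S\times}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbbm{1}}

\begin{document}

\title[The four-variable kernel and Poisson summation]{The invariant four-variable kernel via Poisson summation in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

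\begin{abstract}
Let $F$ be a number field. Using the circle method, Getz found a visibly invariant geometric expansion of
$$
\sum_{\pi}K_{\pi(f_1)}(g_{\ell1},g_{r1})K_{\pi^\vee(f_2)}(g_{\ell2},g_{r2})\,\mathrm{Res}_{s=1}L^S(s,\pi\times\pi^\vee),
$$
where $\pi$ runs over the cuspidal spectrum of $\GL_2$ over $F$. We give a short proof that needs neither exponential sums nor stationary phase. Both sides are identified with the integral of one theta function on $\SL_2$, by two applications of Poisson summation in two variables. We also remove a hypothesis and correct a constant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a number field with adele ring $\A$, and write $A$ for the positive real scalars, embedded diagonally in $\GL_2(F_\infty)$. A function $f\in C_c^\infty(A\backslash\GL_2(\A))$ acts on $L^2(A\GL_2(F)\backslash\GL_2(\A))$ by an operator $R(f)$. The kernels of $R(f)$ and of its restriction to a cuspidal representation $\pi$ are
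$$
K_f(x,y)=\sum_{\gamma\in\GL_2(F)}f(x^{-1}\gamma y),\qquad
K_{\pi(f)}(x,y)=\sum_\varphi R(f)\varphi(x)\overline{\varphi(y)},
$$
with $\varphi$ running over an orthonormal basis of $\pi$. For $f_1,f_2$ unramified outside a finite set of places $S$, and for $g_\ell,g_r\in\GL_2(\A)^2$, put
$$
\Sigma_{\mathrm{cusp}}(g_\ell,g_r):=\sum_{\pi}K_{\pi(f_1)}(g_{\ell1},g_{r1})K_{\pi^\vee(f_2)}(g_{\ell2},g_{r2})\,\mathrm{Res}_{s=1}L^S(s,\pi\times\pi^\vee).
$$

With a view to nonsolvable base change, Getz \cite{G1} expanded this function as a sum over pairs of rational matrices. His proof inserts the $\delta$-symbol of Duke, Friedlander and Iwaniec \cite{DFI}, applies Poisson summation in eight variables, and expands the sum over moduli in Hecke characters. Most of the work lies in evaluating the resulting exponential sums and in archimedean and $p$-adic stationary phase estimates, which must be uniform in the frequency and the character. The method was extended to all quadratic forms of even dimension at least four in \cite{G2}, on which the treatment of four-variable kernels in \cite{G3} rests. A second approach to sums over quadrics is given in \cite{G4}, where a truncated theta integral is computed by induction on the Witt index.

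We prove the formula of \cite{G1} without these estimates, and without truncation or induction. No result of the papers just cited is used. The ideas that we borrow are listed in \S\ref{ssec-method}.

\subsection{Statement of the formula}\label{ssec-formula}

Let $S$ contain the infinite places and those ramified over $\QQ$, and suppose that the ring $\OO^S$ of $S$-integers has class number one. Put $\OS=\prod_{v\notin S}\OO_v$ and $M=\gl_2\oplus\gl_2$. The data are as follows, numbered as in \cite{G1}.
\begin{enumerate}
\item[(i)] $f_1,f_2\in C_c^\infty(A\backslash\GL_2(F_S))$. They act on automorphic forms through $f_i\otimes\one_{\GL_2(\OS)}$. We put $f(T)=f_1(T_1)f_2(T_2)$ and extend $f$ by zero to $M(F_S)$.
\item[(ii)] At some finite $v\in S$ one has $f_1=f_1^v\otimes f_{1v}$, where $f_{1v}$ is bi-invariant under $\GL_2(\OO_v)$, has integral zero, and is supported on a level set of $|\det|_v$.
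\item[(iii)] The images of $R(f_1)$ and $R(f_2)$ are cuspidal.
\item[(iv)] $V(x_1,x_2)=V_1(|x_1|_S)V_2(|x_2|_S)V_3(x_2/x_1)$. Here $V_1,V_2\in C_c^\infty((0,\infty))$ and $V_3\in C_c^\infty(F_S^\times)$, with $V_2=1$ on the support of $V_1$ and $V_3(1)=1$.
\item[(v)] $h(x,y)=W(x)-W(y/x)$, where $W\in C_c^\infty(F_S^\times)$ and $\int_{F_S}W(t)\,dt=1$.
\item[(vi)] $\one_{\mathcal F}$ is the characteristic function of the set of $b\in(\A^\times)^2$ such that $b_1,b_2$ are units outside $S$ and $b_{1S}$ lies in a fixed fundamental domain for $\OO^{S\times}\backslash F_S^\times$.
\end{enumerate}
Products and determinants of pairs are taken componentwise, and $\tr T=\tr T_1+\tr T_2$. Set
$$
P(b,T):=b_1\det T_1-b_2\det T_2,\qquad \nu:=\det g_\ell g_r^{-1}\in(\A^\times)^2,\qquad|\nu|:=|\nu_1\nu_2|,
$$
and
$$
\mathcal I(b,\gamma):=\one_{\mathcal F}(b)\int_{F_S}\left(\int_{M(F_S)}\frac{V(b\det T)}{|b_1\det T_1|_S}\,h(t,P(b,T))f(T)\,\psi_S\Big(\frac{\tr\gamma T}{t}\Big)dT\right)\frac{dt}{|t|_S^4}.
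$$
Write $d_F$ for the absolute discriminant, and put $\widetilde V_1(s)=\int_0^\infty V_1(x)x^{s-1}dx$. Sums over $c$ and $m$ always run over one generator of each nonzero ideal of $\OO^S$.

\begin{thm}\label{main-thm}
Under assumptions {\rm(i)--(vi)}, $\widetilde V_1(1)\Sigma_{\mathrm{cusp}}(g_\ell,g_r)$ equals
\begin{equation}\label{geom}
\frac{|\nu|^2}{d_F^4}\sum_{0\ne\gamma\in M(F)}\ \sum_{\substack{b\in(F^\times)^2\\ b_2\det\gamma_1=b_1\det\gamma_2}}\sum_c|c|_S^2\,\mathcal I(b\nu,cg_r^{-1}\gamma g_\ell)\,\one_{M(\OS)}(g_r^{-1}\gamma g_\ell).
\end{equation}
The triple sum converges absolutely, as does the integral over $t$ in every term with $g_r^{-1}\gamma g_\ell$ integral outside $S$.
\end{thm}

\noindent\emph{Remarks.}
(1) This is \cite[Theorem 1.1]{G1} with its constant corrected. The statement printed there multiplies \eqref{geom} by $\zeta_F^S(2)$ (written $\zeta_E^S(2)$), and so holds only when both sides vanish. The slip is one of transcription. The residue computed in the proof of \cite[Theorem 7.1]{G1} has $\zeta_F^S(2)$ in its denominator, but that denominator is missing from the statement of that theorem. It is present in \cite[\S1.2]{G3} and in Lemma \ref{lem-unram} below.

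(2) Our conditions on $S$, $f_2$, $V_3$ and $W$ are slightly weaker than those of \cite{G1}. Assumption (ii) can be dropped altogether; see the remark following Lemma \ref{lem-vanish}.

\subsection{The method}\label{ssec-method}

Let $\one_m$ be the characteristic function of the matrices in $\gl_2(\OS)$ with determinant in $m\OSx$. As in \cite{G1}, we start from
$$
\Sigma(X):=\sum_m\frac{V_1(|m|_S/X)}{|m|_SX}K_{f_1\one_m}(g_{\ell1},g_{r1})K_{f_2\one_m}(g_{\ell2},g_{r2}),
$$
whose limit is given by Rankin--Selberg theory.

\begin{prop}\label{prop-spec}
One has $\widetilde V_1(1)\Sigma_{\mathrm{cusp}}(g_\ell,g_r)=\zeta_F^S(2)\lim_{X\to\infty}\Sigma(X)$.
\end{prop}

The sum $\Sigma(X)$ is a value of the constant term $\Theta_N$ of a theta function $\Theta$ on $\SL_2(F)\backslash\SL_2(\A)$, and our assumptions force $\Theta$ to vanish at infinity. We regard $\Theta_N$ as a bounded function on the plane $\A^2$. For a Schwartz function $\phi$ on the plane, Poisson summation gives
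$$
\int_{\A^2}(\phi-\widehat\phi)\,\Theta_N=\big(\widehat\phi(0)-\phi(0)\big)\int\Theta.
$$
We use this identity twice. Dilating $\phi$ shows that $\Sigma(X)\to\int\Theta$. For one fixed $\phi$, built from $W$, the left side is a constant multiple of \eqref{geom}, term by term. Thus no limit is ever taken inside an oscillatory integral. The frequencies with $b_2\det\gamma_1\neq b_1\det\gamma_2$, which the circle method has to estimate, never appear.

The ingredients have precedents. For $\Theta=1$ the identity is Weil's computation of the Tamagawa number of $\SL_2$ \cite{W2}. Nelson \cite{N} evaluates integrals of automorphic functions by writing $1$ as an incomplete Eisenstein series, and Leung and Young \cite{LY} relate this device to the $\delta$-symbol. The limit is the equidistribution of closed horocycles, which Zagier \cite{Z} and Sarnak \cite{S} deduced from Eisenstein series. Our proof of it ends with Margulis's thickening argument (see \cite{EM}).

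The closest work is \cite{G4}. It combines the Weil representation with Poisson summation in the plane, and our integrals $J_b$ are instances of its operator $I$. The saving here is that $\int\Theta$ is never expanded into boundary terms. It converges as it stands, and serves only to link the two uses of the identity.

\subsection{Outline of the paper}

Proposition \ref{prop-spec} is proved in \S\ref{sec-spec}, and the identity above in \S\ref{sec-plane}. We construct $\Theta$ in \S\ref{sec-theta}, compute two local integrals in \S\ref{sec-local}, and deduce Theorem \ref{main-thm} in \S\ref{sec-end}.

\subsection{Notation}

Let $\psi$ be the standard character of $F\backslash\A$; it is unramified outside $S$. The measure $dt$ on $F_S$ is the standard one, giving $\OO^S\backslash F_S$ volume $d_F^{1/2}$, and $dT$ is the product measure on $M(F_S)=F_S^8$. Thus $d't:=d_F^{-1/2}dt$ is self-dual. On $\A$ we use the self-dual measure. For $r>0$ let $\Delta(r)$ be the idele of norm $r$ that equals $r^{1/[F:\QQ]}$ at the infinite places and $1$ at the others.

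Put $G=\SL_2$, $[G]=G(F)\backslash G(\A)$, $e=(0,1)$, and
$$
n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad a(y)=\begin{pmatrix}y&0\\0&y^{-1}\end{pmatrix},\qquad w=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
$$
The stabilizer of the row vector $e$ is $N=\{n(x)\}$.

On the geometric side we need only one estimate. If $\Psi$ lies in the Schwartz space $\mathcal S(\A^n)$ and $j>n$, then
\begin{equation}\label{trivial}
\sum_{0\ne x\in F^n}|\Psi(yx)|\ll_j|y|^{-j}\qquad(y\in\A^\times),
\end{equation}
uniformly for $\Psi$ in a compact family. Indeed, the idele classes of norm one form a compact group, so we may take $y=\Delta(r)$. Then $x$ is confined to a lattice in $F_\infty^n$, and we sum the bound $\Psi(z)\ll\|z_\infty\|^{-j[F:\QQ]}$.

\section{The spectral side}\label{sec-spec}

We recall three standard facts. All cuspidal representations are trivial on $A$. We write $\omega_\pi$ for the central character of $\pi$ and $C(\pi)$ for its analytic conductor.
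\begin{enumerate}
\item[(a)] For $f'\in C_c^\infty(A\backslash\GL_2(\A))$ the series $\sum_\pi K_{\pi(f')}(x,y)$ converges absolutely. Its sum is $K_{f'}(x,y)$ if $R(f')$ has cuspidal image \cite[\S4]{A}.
\item[(b)] If $\pi$ is unramified outside $S$, then $\one_m$ acts on its $\GL_2(\OS)$-fixed vectors by a scalar $|m|_S^{1/2}\lambda_\pi(m)$. For $\mathrm{Re}(s)>2$ one has the absolutely convergent expansion \cite[Lemma 1.6.1 and \S4.6]{B}
$$
\sum_m\frac{\lambda_{\pi_1}(m)\lambda_{\pi_2}(m)}{|m|_S^s}=\frac{L^S(s,\pi_1\times\pi_2)}{L^S(2s,\omega_{\pi_1}\omega_{\pi_2})}.
$$
\item[(c)] On $\mathrm{Re}(s)\ge3/4$ the function $L^S(s,\pi_1\times\pi_2)$ is holomorphic, except for a simple pole at $s=1$ when $\pi_2\cong\pi_1^\vee$. In this region it obeys the convexity bound
$$
\frac{s-1}{s+1}L^S(s,\pi_1\times\pi_2)\ll_{F,S}\big(C(\pi_1)C(\pi_2)(1+|s|)\big)^\kappa
$$
for some $\kappa=\kappa(F)$ \cite[\S\S3.2--3.3 and Lemma 3.2]{HT}.
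\end{enumerate}

\begin{proof}[Proof of Proposition \ref{prop-spec}]
First we check that
\begin{equation}\label{decay}
\sum_\pi C(\pi)^\kappa|K_{\pi(f_i)}(x,y)|<\infty.
\end{equation}
The $\pi$ that contribute have bounded arithmetic conductor, so $C(\pi)$ is polynomially bounded in the infinitesimal character $\chi_\pi$. Hence $C(\pi)^\kappa\ll\sum_z|\chi_\pi(z)|$, with $z$ running over a fixed finite subset of the center of the enveloping algebra. Since $\chi_\pi(z)K_{\pi(f_i)}=K_{\pi(z*f_i)}$, fact (a) gives \eqref{decay}.

The operators $R(f_i\one_m)=R(f_i)R(\one_m)$ have cuspidal image. By (a), (b) and Mellin inversion, $\Sigma(X)$ therefore equals
$$
\sum_{\pi_1,\pi_2}K_{\pi_1(f_1)}(g_{\ell1},g_{r1})K_{\pi_2(f_2)}(g_{\ell2},g_{r2})\int_{\mathrm{Re}(s)=3}\widetilde V_1(s)X^{s-1}\frac{L^S(s,\pi_1\times\pi_2)}{L^S(2s,\omega_{\pi_1}\omega_{\pi_2})}\frac{ds}{2\pi i}.
$$
Move the contours to $\mathrm{Re}(s)=3/4$, noting that the denominator remains an absolutely convergent Euler product. The residues add up to $\widetilde V_1(1)\Sigma_{\mathrm{cusp}}(g_\ell,g_r)/\zeta_F^S(2)$. By (c) and \eqref{decay} this sum converges absolutely, and the remaining integrals contribute $O(X^{-1/4})$.
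\end{proof}

\section{Poisson summation in the plane}\label{sec-plane}

The map $g\mapsto eg$ identifies $N(\A)\backslash G(\A)$ with the set of vectors in $\A^2$ that are nonzero at every place and primitive at almost every place. The complement of this set is null, because the imprimitive vectors in $\OO_v^2$ have measure $q_v^{-2}$ and $\sum_vq_v^{-2}<\infty$. Here $q_v$ is the order of the residue field. The Haar measure $d\xi$ of $\A^2$ is $G(\A)$-invariant, so we may normalize $dg$ on $G(\A)$ to make $d\xi$ the quotient measure.

For a bounded continuous function $\Theta$ on $[G]$, the constant term
$$
\Theta_N(eg):=\int_{F\backslash\A}\Theta(n(x)g)\,dx
$$
is then a bounded function, defined almost everywhere on $\A^2$. For $\phi\in\mathcal S(\A^2)$ put
$$
\widehat\phi(t,u):=\int_{\A^2}\phi(t',u')\psi(tu'-ut')\,dt'du'.
$$
This transform commutes with the action of $G(\A)$.

\begin{prop}\label{prop-plane}
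Let $\Theta$ be a continuous function on $[G]$ vanishing at infinity, and let $\mu=\int_{[G]}\Theta(g)\,dg$. For every $\phi\in\mathcal S(\A^2)$,
\begin{equation}\label{key}
\int_{\A^2}(\phi-\widehat\phi)(\xi)\,\Theta_N(\xi)\,d\xi=\big(\widehat\phi(0)-\phi(0)\big)\mu.
\end{equation}
Moreover $\Theta_N(ye)\to\mu$ as $|y|\to\infty$, $y\in\A^\times$.
\end{prop}

\begin{proof}
Since $N(F)\backslash G(F)=F^2-0$, the absolutely convergent integral in \eqref{key} folds up to
$$
\int_{[G]}\Theta(g)\sum_{0\neq\xi\in F^2}(\phi-\widehat\phi)(\xi g)\,dg.
$$
By Poisson summation the inner sum is $\widehat\phi(0)-\phi(0)$. This proves \eqref{key}.

Apply \eqref{key} to $|y|^{-2}\phi(\xi/y)$. Its transform is $\widehat\phi(y\xi)$, whose $L^1$-norm is $O(|y|^{-2})$. As $\Theta_N$ is bounded, we obtain
\begin{equation}\label{weak}
\lim_{|y|\to\infty}\int_{\A^2}\phi(\xi)\Theta_N(y\xi)\,d\xi=\mu\int_{\A^2}\phi(\xi)\,d\xi.
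\end{equation}
By boundedness and density, \eqref{weak} holds for all $\phi\in L^1(\A^2)$.

Let $\varepsilon>0$. Since $\Theta$ vanishes at infinity, it is uniformly continuous: there is a compact neighborhood $\Omega$ of $1$ in $G(\A)$ with $|\Theta(gg')-\Theta(g)|\le\varepsilon$ for all $g\in G(\A)$ and $g'\in\Omega$. Hence $|\Theta_N(y\xi)-\Theta_N(ye)|\le\varepsilon$ for all $y$ and all $\xi\in e\Omega$. The set $e\Omega$ has finite positive measure. Taking $\phi=\one_{e\Omega}$ in \eqref{weak} gives $\limsup|\Theta_N(ye)-\mu|\le\varepsilon$.
\end{proof}

\section{The geometric side as a constant term}\label{sec-theta}

\subsection{The test functions}

Let $B=\{b\in(F^\times)^2:\one_{\mathcal F}(b\nu)=1\}$. As $\OO^S$ has class number one, all $b\in B$ have the same first coordinate, while $b_2$ runs over one coset of $\OO^{S\times}$. Put $\Lambda=g_\ell M(\OS)g_r^{-1}\subset M(\A^S)$. For $b\in B$ define
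$$
\Phi_b:=\Phi_{b,S}\otimes\one_\Lambda,\qquad\Phi_{b,S}(T):=\frac{V(b\det T)}{|b_1\det T_1|_S}f(g_\ell^{-1}Tg_r).
$$
The factors $f$, $V_1$ and $V_2$ confine $T$ to a compact subset of $\GL_2(F_S)^2$ that is independent of $b$. In particular $\Phi_b\in\mathcal S(M(\A))$. The factor $V_3$ then confines $b_2$ to a compact subset of $F_S^\times$, so only finitely many $\Phi_b$ are nonzero.

\begin{lem}\label{lem-count}
With $y=\Delta(\sqrt X)$ one has
$$
\Sigma(X)=|y|^{-4}\sum_{b\in B}\ \sum_{\substack{Y\in M(F)\\P(b,Y)=0}}\Phi_b(Y/y).
$$
\end{lem}

\begin{proof}
Both sides are sums over $Y\in\GL_2(F)^2\cap\Lambda$. Outside $S$, the determinant of $g_{\ell i}^{-1}Y_ig_{ri}$ is a unit multiple of $b_i\det Y_i$. The two determinants thus generate the same ideal $(m)$ exactly when $P(b,Y)=0$ for some $b\in B$, and this $b$ is unique. In that case $V(y^{-2}b\det Y)=V_1(|m|_S/X)$ and $|y^{-2}b_1\det Y_1|_S=|m|_S/X$. Since $|y|^{-4}=X^{-2}$ and the $f_i$ are $A$-invariant, $Y$ has the same weight on both sides.
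\end{proof}

\subsection{The theta function}

The form $P(b,\cdot)$ is split, so its Weil representation $\rho_b$ \cite{W1} has the following well-known description. Choose $F$-linear coordinates $(p,q)\in F^4\times F^4$ on $M(F)$ in which the form is $p\cdot q$. View $\widetilde\Phi(p,u)=\int\Phi(p,q)\psi(u\cdot q)\,dq$, formed with the self-dual measure, as a function of the $4\times2$ matrix $Z$ with columns $p,u$. Let $\rho_b(g)$ be the operator on $\Phi$ that corresponds to $\widetilde\Phi(Z)\mapsto\widetilde\Phi(Zg)$. This makes sense both locally and adelically, and Fourier inversion gives
\begin{equation}\label{weil}
\begin{gathered}
\rho_b(n(x))\Phi(Y)=\psi(xP(b,Y))\Phi(Y),\qquad\rho_b(a(y))\Phi(Y)=|y|^4\Phi(yY),\\
\rho_b(w)\Phi(Y)=\int\Phi(T)\psi(\tr Y^*T)\,d_bT.
\end{gathered}
\end{equation}
Here $Y^*:=(-b_1\operatorname{adj}Y_1,\,b_2\operatorname{adj}Y_2)$, so that $-\tr Y^*T$ is the bilinear form $P(b,Y+T)-P(b,Y)-P(b,T)$, and $d_bT$ is self-dual for this form. The bijection $Y\mapsto Y^*$ has modulus $|b_1b_2|^4$, and so
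\begin{equation}\label{measure}
d_bT=d_F^{-4}|b_1b_2|_S^2\,dT\quad\text{on }M(F_S).
\end{equation}

We have $P(b,g_\ell Tg_r^{-1})=P(b\nu,T)$, and $b\nu$ is a pair of units outside $S$. Hence $\Lambda$ is self-dual and $P(b,\cdot)$ is integral on it. Since $w$ and $N(\OO_v)$ generate $G(\OO_v)$, it follows that $G(\OS)$ fixes $\one_\Lambda$. The definition of $Y^*$ and the self-duality of $\Lambda$ also give
\begin{equation}\label{dictionary}
\begin{aligned}
P(b,Y)=0&\iff b_2\det Y_1^*=b_1\det Y_2^*,\\
Y\in\Lambda&\iff g_r^{-1}Y^*g_\ell\in M(\OS).
\end{aligned}
\end{equation}

Now define the continuous function
$$
\Theta(g):=\sum_{b\in B}\ \sum_{Y\in M(F)}\rho_b(g)\Phi_b(Y)\qquad(g\in G(\A)).
$$
By Poisson summation in $q$, the inner sum equals $\sum_Z\widetilde\Phi_b(Zg)$, taken over rational $Z$. So $\Theta$ is left invariant under $G(F)$.

\subsection{Vanishing of the zeroth term}

\begin{lem}\label{lem-vanish}
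For all $g\in G(\A)$ one has $\sum_{b\in B}\rho_b(g)\Phi_b(0)=0$.
\end{lem}

\begin{proof}
By continuity we may assume that $g_S=n(x')a(y)wn(x)$. By \eqref{weil}, the term indexed by $b$ is then a multiple of
\begin{equation}\label{zero}
\int_{M(F_S)}\frac{V(b\nu\det T)}{|b_1\nu_1\det T_1|_S}f(T)\psi_S(xP(b\nu,T))\,dT.
\end{equation}
With $v$ as in (ii), the integral over $T_{1v}$ has the form $\int_{\GL_2(F_v)}f_{1v}(g')\,\Xi(\det g')\,dg'$ for a continuous function $\Xi$. The invariance of $f_{1v}$ allows us to average $\Xi$ over $\OO_v^\times$. Then $\Xi\circ\det$ is constant on the support of $f_{1v}$, and the integral is zero.
\end{proof}

\begin{rem}
This is our only use of (ii), and (iii) would serve as well. The multiple of \eqref{zero} that occurs is independent of $b$, by \eqref{measure} and the Iwasawa decomposition outside $S$. Fix $T_1$ and sum over $b_2$. The integral over $T_2$ becomes $\int_{\GL_2(F_S)}f_2(g')\sum_{\alpha\in\OO^{S\times}}\Xi(\alpha\det g')\,dg'$ with $\Xi\in C_c(F_S^\times)$. This is $R(f_2)\varphi(1)$ for the bounded function
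$$
\varphi(g')=\int_A\sum_{\alpha\in F^\times}(\Xi\otimes\one_{\OSx})(\alpha\det(zg'))\,dz.
$$
Now $R(f_2)\varphi$ is a continuous function of the determinant, so it equals its own constant term. By (iii) it vanishes.
\end{rem}

\begin{prop}\label{prop-theta}
The function $\Theta$ vanishes at infinity on $[G]$, and
\begin{equation}\label{const}
\Theta_N(eg)=\sum_{b\in B}\ \sum_{\substack{0\ne Y\in M(F)\\P(b,Y)=0}}\rho_b(g)\Phi_b(Y).
\end{equation}
Moreover $\lim_{X\to\infty}\Sigma(X)=\int_{[G]}\Theta(g)\,dg$.
\end{prop}

\begin{proof}
By Lemma \ref{lem-vanish} we may omit $Y=0$ from the definition of $\Theta$. Reduction theory provides a compact $\Omega\subset G(\A)$ such that the sets $a(\Delta(r))\Omega$ with $r\ge1$ cover $[G]$. On these sets $\Theta\ll r^{4-j}$ for every $j>8$, by \eqref{weil} and \eqref{trivial}. So $\Theta$ vanishes at infinity.

Integrating the formula for $\rho_b(n(x))$ over $F\backslash\A$ gives \eqref{const}. Since $ye=ea(y^{-1})$, Lemma \ref{lem-count} now reads $\Sigma(X)=\Theta_N(\Delta(\sqrt X)e)$. The last assertion follows from Proposition \ref{prop-plane}.
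\end{proof}

\section{Local computations}\label{sec-local}

We now choose $\phi$. Let $\mathcal P\subset F_S$ be the compact set $\bigcup_{b\in B}P(b,\operatorname{supp}\Phi_{b,S})$. Pick $U\in C_c^\infty(F_S)$ equal to $1$ at $0$ and on $\mathcal P\cdot(\operatorname{supp}W)^{-1}$. Then
\begin{equation}\label{h}
h(t,p)=W(t)U(p/t)-U(t)W(p/t)\qquad(t\in F_S^\times,\ p\in\mathcal P).
\end{equation}
Write $\check U(u)=\int_{F_S}U(z)\psi_S(-uz)\,d'z$, and define $\check W$ in the same way. Put
$$
\phi:=(W\otimes\check U)\otimes\one_{(\OS)^2},\qquad\text{so that}\qquad\widehat\phi=(U\otimes\check W)\otimes\one_{(\OS)^2}.
$$
In particular $\phi(0)=0$ and $\widehat\phi(0)=d_F^{-1/2}$. Write $\eta:=\phi-\widehat\phi=\eta_S\otimes\one_{(\OS)^2}$. By \eqref{h} and Fourier inversion,
\begin{equation}\label{eta}
\int_{F_S}\eta_S(t,u)\psi_S(up/t)\,d'u=h(t,p)\qquad(t\in F_S^\times,\ p\in\mathcal P).
\end{equation}

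For $b\in B$ and $0\neq Y\in M(F)$ with $P(b,Y)=0$, the value $\rho_b(g)\Phi_b(Y)$ depends only on $\xi=eg$. Set
$$
J_b(Y):=\int_{\A^2}\eta(\xi)\,\rho_b(g)\Phi_b(Y)\,d\xi\qquad(\xi=eg).
$$
Absolute convergence is checked in \S\ref{sec-end}. The integral is the product of an integral $J_b^S(Y)$ over $(\A^S)^2$ and an integral $J_{b,S}(Y)$ over $F_S^2$.

\begin{lem}\label{lem-unram}
One has $J_b^S(Y)=\zeta_F^S(2)^{-1}\sum_c|c|_S^2\,\one_\Lambda(Y/c)$.
\end{lem}

\begin{proof}
The set $eG(\OS)$ of primitive vectors has measure $\prod_{v\notin S}(1-q_v^{-2})=\zeta_F^S(2)^{-1}$. Up to a null set, $(\OS)^2$ is the disjoint union of its dilates $c\,eG(\OS)=ea(c^{-1})G(\OS)$. By the product formula the dilate by $c$ has measure $|c|_S^{-2}\zeta_F^S(2)^{-1}$, and by \eqref{weil} the integrand equals $|c|_S^4\one_\Lambda(Y/c)$ on it.
\end{proof}

\begin{lem}\label{lem-ram}
If $J_{b,S}(Y)$ converges absolutely, then
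$$
J_{b,S}(Y)=d_F^{-9/2}|\nu|^2\,\mathcal I(b\nu,g_r^{-1}Y^*g_\ell),
$$
and the integral over $t$ on the right converges absolutely.
\end{lem}

\begin{proof}
For $t\in F_S^\times$ we have $(t,u)=eg$ with $g=a(t^{-1})wn(u/t)$. By \eqref{weil},
$$
\rho_b(g)\Phi_{b,S}(Y)=|t|_S^{-4}\int_{M(F_S)}\Phi_{b,S}(T)\,\psi_S\Big(\frac{uP(b,T)+\tr Y^*T}{t}\Big)d_bT.
$$
Multiply by $\eta_S(t,u)$ and integrate over $u$. For fixed $t$ the integral over $(u,T)$ converges absolutely, so \eqref{eta} applies. Integrating next over $t$ gives
$$
J_{b,S}(Y)=\int_{F_S}\left(\int_{M(F_S)}\Phi_{b,S}(T)\,h(t,P(b,T))\,\psi_S\Big(\frac{\tr Y^*T}{t}\Big)d_bT\right)\frac{d't}{|t|_S^4}.
$$
Now substitute $T\mapsto g_\ell Tg_r^{-1}$, which has modulus $|\nu_1\nu_2|_S^2$. By \eqref{measure}, the result is $\mathcal I(b\nu,g_r^{-1}Y^*g_\ell)$ times $d_F^{-9/2}|b_1\nu_1b_2\nu_2|_S^2$. Finally $|b_i\nu_i|_S=|b_i\nu_i|=|\nu_i|$, because $b_i\nu_i$ is a unit outside $S$.
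\end{proof}

\section{Summation over the quadric}\label{sec-end}

\begin{proof}[Proof of Theorem \ref{main-thm}]
We insert \eqref{const} into \eqref{key}, with $\phi$ as in \S\ref{sec-local}, and integrate term by term. To justify this, let $\mathbf K$ be the standard maximal compact subgroup of $G(\A)$. In the coordinates $\xi=ea(y)k=y^{-1}ek$, the measure $d\xi$ is a multiple of $|y|^{-2}d^\times y\,dk$. So for each $b$, the sum over $Y$ of the integrals of absolute values is at most a constant times
$$
\int_{\mathbf K}\int_{F^\times\backslash\A^\times}|y|^2\sum_{\alpha\in F^\times}|\eta(\alpha y^{-1}ek)|\sum_{0\ne Y\in M(F)}|\rho_b(k)\Phi_b(yY)|\,d^\times y\,dk.
$$
By \eqref{trivial} the integrand is $O(|y|^{2+j-j'})$ for any $j,j'>8$. It is therefore $O(\min(|y|,|y|^{-1}))$, and the integral is finite.

Propositions \ref{prop-plane} and \ref{prop-theta} now give
$$
d_F^{-1/2}\lim_{X\to\infty}\Sigma(X)=\sum_{b\in B}\ \sum_{\substack{0\ne Y\in M(F)\\P(b,Y)=0}}J_b(Y),
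$$
with absolute convergence. In particular $J_{b,S}(Y)$ converges absolutely whenever $J_b^S(Y)\ne0$. By Lemmas \ref{lem-unram} and \ref{lem-ram},
$$
\zeta_F^S(2)\lim_{X\to\infty}\Sigma(X)=\frac{|\nu|^2}{d_F^4}\sum_{b\in B}\ \sum_{\substack{0\ne Y\in M(F)\\P(b,Y)=0}}\sum_c|c|_S^2\,\mathcal I(b\nu,g_r^{-1}Y^*g_\ell)\,\one_\Lambda(Y/c).
$$
This triple sum converges absolutely, since the terms in Lemma \ref{lem-unram} are nonnegative.

By Proposition \ref{prop-spec}, the left side is $\widetilde V_1(1)\Sigma_{\mathrm{cusp}}(g_\ell,g_r)$. On the right, fix $b$ and $c$ and put $Y^*=c\gamma$. By \eqref{dictionary}, and because $\mathcal I(b\nu,\cdot)=0$ for $b\notin B$, we obtain \eqref{geom}.
\end{proof}

\begin{thebibliography}{DFI}

\bibitem[A]{A} J.~Arthur, \emph{A trace formula for reductive groups I}, Duke Math. J. \textbf{45} (1978), 911--952.

\bibitem[B]{B} D.~Bump, \emph{Automorphic forms and representations}, Cambridge University Press, 1997.

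\bibitem[DFI]{DFI} W.~Duke, J.~Friedlander and H.~Iwaniec, \emph{Bounds for automorphic $L$-functions}, Invent. Math. \textbf{112} (1993), 1--8.

\bibitem[EM]{EM} A.~Eskin and C.~McMullen, \emph{Mixing, counting, and equidistribution in Lie groups}, Duke Math. J. \textbf{71} (1993), 181--209.

\bibitem[G1]{G1} J.~R.~Getz, \emph{Invariant four-variable automorphic kernel functions}, arXiv:1410.7458.

\bibitem[G2]{G2} J.~R.~Getz, \emph{Secondary terms in asymptotics for the number of zeros of quadratic forms over number fields}, J. Lond. Math. Soc. (2) \textbf{98} (2018); arXiv:1704.07701.

\bibitem[G3]{G3} J.~R.~Getz, \emph{A summation formula for the Rankin--Selberg monoid and a nonabelian trace formula}, Amer. J. Math. \textbf{142} (2020), 1371--1407; arXiv:1409.2360.

\bibitem[G4]{G4} J.~R.~Getz, \emph{Summation formulae for quadrics}, Selecta Math. (N.S.) \textbf{31} (2025), article 41; arXiv:2201.02583.

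\bibitem[HT]{HT} G.~Harcos and J.~Thorner, \emph{A new zero-free region for Rankin--Selberg $L$-functions}, J. Reine Angew. Math. \textbf{822} (2025); arXiv:2303.16889.

\bibitem[LY]{LY} W.~H.~Leung and M.~P.~Young, \emph{The shifted convolution problem for Fourier coefficients of Siegel modular forms of degree $2$}, arXiv:2511.19303.

\bibitem[N]{N} P.~D.~Nelson, \emph{Evaluating modular forms on Shimura curves}, Math. Comp. \textbf{84} (2015), 2471--2503.

\bibitem[S]{S} P.~Sarnak, \emph{Asymptotic behavior of periodic orbits of the horocycle flow and Eisenstein series}, Comm. Pure Appl. Math. \textbf{34} (1981), 719--739.

\bibitem[W1]{W1} A.~Weil, \emph{Sur certains groupes d'op\'erateurs unitaires}, Acta Math. \textbf{111} (1964), 143--211.

\bibitem[W2]{W2} A.~Weil, \emph{Adeles and algebraic groups}, Progress in Mathematics 23, Birkh\"auser, 1982.

\bibitem[Z]{Z} D.~Zagier, \emph{Eisenstein series and the Riemann zeta-function}, in: Automorphic forms, representation theory and arithmetic (Bombay, 1979), Springer, 1981, 275--301.

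\end{thebibliography}

\end{document}
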